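# The Bad-Model Problem in Long-Run Event Studies: Exact Limits and an Optimal Benchmark

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long-run event studies are distrusted because benchmark error accumulates in proportion to the number of periods $T$, while noise accumulates like $\sqrt T$. We determine how much of this bias can be avoided. We assume that an unknown stochastic discount factor prices no-event returns, and we impose no model on loadings, covariances, or the selection of firms and dates. With at least $T$ control portfolios, the smallest worst-case bias of any estimator of the cumulative risk-adjusted effect is, to first order, exactly $Y(c\sqrt T+\eta T)$. Here $Y$ is the scale of event returns, $c$ measures the leverage needed to replicate the discount factor with the controls, and $\eta$ measures the part left unreplicated. Risk that the controls span therefore costs a fixed number of standard errors at every horizon. A recursively updated replicating portfolio attains the bound. Synthetic control has worst-case bias of order $T$, and ridge calendar-time regression has bias of order at least $T^{2/3}$. If the discount factor's portfolio weights drift, the $\sqrt T$ rate survives exactly when their smoothness exceeds one half. We also give finite-sample confidence intervals.

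## 1 Introduction

An event study compares the returns of event firms with a benchmark, and every benchmark embodies a model of expected returns. Over a few days the model hardly matters. Over several years it can decide the answer. Fama (1998) called this the bad-model problem and explained why it looks incurable: an error in expected returns grows like the number of periods $T$, while the standard error grows like $\sqrt T$. Simulations and reanalyses have reinforced the concern (Kothari and Warner, 1997; Mitchell and Stafford, 2000).

Goldsmith-Pinkham and Lyu (2025) recast the problem in terms of potential outcomes. They show that abnormal-return estimators are generally inconsistent under misspecification, and that synthetic methods are consistent at a fixed horizon if factor loadings are constant. They expect some stability assumption to be unavoidable, and their evidence from close merger contests gives model-based benchmarks only weak support in the long run. This leaves the central question open. If the pricing model is unknown and loadings move, how fast must the bias grow?

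This paper gives the answer, including the constant. Write the unknown discount factor as one minus the return on a portfolio of controls, up to a remainder of root mean square size $\eta$. Let $c$ be the norm of that portfolio times the one-period scale of control returns, and let $Y$ be the scale of event returns. With a rich set of controls, the minimax bias over all estimators is, to first order,

$$
Y\,(c\sqrt T+\eta T).
$$

Fama's linear growth is unavoidable only for risk that the controls do not span. Spanned risk costs $c$ standard errors, however long the sample and however numerous the controls. No stability of loadings is needed, and $c$ falls as returns are sampled more often.

The estimator rests on a simple observation. A benchmark is biased because its abnormal returns covary with the discount factor. Today's loadings may be impossible to estimate, but the *accumulated* covariation with each control is observed and can be steered. If abnormal returns have so far moved with a control, the benchmark holds more of that control tomorrow. This feedback keeps the accumulated covariation at order $\sqrt T$ on every sample path. Table 1 shows that the standard methods lack this guarantee.

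**Table 1.** Worst-case bias with $\eta=0$, $1/T\le c<1$, and at least $T$ controls.

| Estimator | Worst-case bias |
|---|---|
| Market model, synthetic control, gsynth | at least $cYT$ |
| Calendar-time regression, any fixed ridge penalty | at least $Y(cT)^{2/3}/16$ |
| Sequential replicating portfolio | at most $cY\sqrt T$ |
| Every estimator | at least $(1-c/\sqrt T)\,cY\sqrt T$ |

We then ask what must be stable, if loadings need not be. It is the portfolio behind the discount factor, and the threshold is smoothness one half. Weights that follow a diffusion sit on the threshold and cost one logarithm. Not knowing which of $d$ candidate portfolios is efficient costs at most a factor of order $\sqrt{\log d}$. We prove matching lower bounds for drifting weights and for bounded gross leverage.

Our work draws on three literatures. Measuring performance with a discount factor follows Hansen and Richard (1987), Long (1990), and Chen and Knez (1996), and norm bounds on its weights follow Kozak, Nagel and Santosh (2020). Vovk and Shafer (2008) derive a model-free CAPM for a *known* efficient index.

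In causal panel analysis, Ferman (2021), Hirshberg (2021), Zhu (2019), and Armstrong, Weidner and Zeleneev (2025) rely on low-rank or approximately low-rank structure. Chen (2023) dispenses with an outcome model and bounds the prediction regret of synthetic control, which does not control cumulative bias at the $\sqrt T$ scale.

Our recursion is the least-mean-squares filter of Widrow and Hoff (1960). Lemma 1 below is a form of its known worst-case analysis (Cesa-Bianchi, Long and Warmuth, 1996; Hassibi, Sayed and Kailath, 1996; Kivinen, Warmuth and Hassibi, 2006). That such recursions decorrelate residuals from features on every path is the idea behind defensive forecasting (Vovk, Takemura and Shafer, 2005) and gradient equilibrium (Angelopoulos, Jordan and Tibshirani, 2025). Deshpande et al. (2018) use a related recursion to debias adaptive regressions, and random-sign lower bounds go back at least to Robins and Ritov (1997). What is new here is that this recursion solves the bad-model problem, that no estimator improves on its constant, and the sharp price of a drifting discount factor.

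## 2 Estimands and estimators for long-run event studies

We first define the target and the assumptions. We then introduce the estimators and state the results. Appendix A contains the proofs.

### 2.1 Setup and notation

#### 2.1.1 Events and positions

Periods are $t=1,\dots,T$. Let $\mathcal G_t$ be investors' information at the end of period $t$. It includes the researcher's data and may include more. We write $E_{t-1}$ for expectation given $\mathcal G_{t-1}$, and call $\mathcal G_{t-1}$-measurable variables *predictable*.

Security $i$ has its event at a stopping time $T_i$. Its observed excess return is $R_{it}$, its no-event excess return is $R_{it}(\infty)$, and the treatment effect is $\tau_{it}=R_{it}-R_{it}(\infty)$. The researcher chooses predictable positions $h_{it}$. The leading case is $h_{it}=1\{1\le t-T_i\le H\}$, which follows each firm for $H$ periods after its announcement. Define

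$$
y_t=\sum_i h_{it}R_{it}-R^0_t,\qquad y_t(\infty)=\sum_i h_{it}R_{it}(\infty)-R^0_t .
$$

Here $R^0_t$ is the excess return on any preliminary benchmark portfolio, such as the market or a synthetic control. It may be zero.

The researcher also observes the excess returns $x_t\in\mathbb R^d$ on $d$ control portfolios. These may be single stocks or managed portfolios with predictable weights. We allow $d$ to be far larger than $T$. The variables $y_t$, $y_t(\infty)$ and $x_t$ are square integrable.

#### 2.1.2 The estimand

**Assumption 1 (Pricing).** *There is an adapted, square-integrable discount factor $m_t=1-f_t$ with $E_{t-1}[m_tx_t]=0$ and $E_{t-1}[m_ty_t(\infty)]=0$.*

The researcher does not know $m_t$. The assumption says that the controls are fairly priced, and that event firms would be too if the event had no effect. Firms may be selected on past returns, loadings, or market conditions.

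**Definition 1 (Cumulative risk-adjusted effect).**

$$
A=\sum_{t=1}^T a_t,\qquad a_t=E_{t-1}\Big[m_t\sum_i h_{it}\tau_{it}\Big]=E_{t-1}[m_ty_t].
$$

If effects are predictable, then $a_t=E_{t-1}[m_t]\sum_ih_{it}\tau_{it}$. When $f_t$ is the return on a conditionally efficient portfolio that $m_t$ prices, $E_{t-1}[m_t]=1/(1+SR_t^2)$, where $SR_t$ is its one-period Sharpe ratio. With daily data and an annual Sharpe ratio below one, this factor is within 0.4% of one. So $A$ divided by the number of events is essentially the cumulative effect on the treated of Goldsmith-Pinkham and Lyu. If the event changes a firm's loadings, $A$ nets out the resulting change in its risk premium.

#### 2.1.3 Identification assumptions

Fix $q\ge2$. Let $\|\cdot\|$ be the $\ell_q$ norm and $\|\cdot\|_*$ its dual. The main case is $q=2$.

**Assumption 2 (Scale).** *Almost surely $\|x_t\|\le X$, and $T^{-1}\sum_tEy_t^2\le Y^2$.*

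**Assumption 3 (Approximate spanning).** *For some possibly random $b\in\mathbb R^d$, we have $f_t=b'x_t+g_t$, where almost surely $\|b\|_*\le L$ and $T^{-1}\sum_tg_t^2\le\eta^2$.*

An *economy* specifies the law of returns and events, investors' information, and $m_t$. Let $\mathcal P$ be the class of economies satisfying Assumptions 1–3. Set

$$
c=\sqrt{q-1}\,LX,\qquad \chi=c+\eta\sqrt T,\qquad \delta=\chi/\sqrt T .
$$

The minimax bias is

$$
\mathcal B(\mathcal P)=\inf_{\hat A}\ \sup_{P\in\mathcal P}\ |E_P(\hat A-A)|,
$$

where the infimum is over all functions of the data.

**Remark 1.** This model and that of Goldsmith-Pinkham and Lyu are not nested. They allow firm-specific intercepts and require constant loadings. We rule out no-event mispricing and leave loadings free. Conditional covariances may change every period and need not have a factor structure.

### 2.2 Estimators

**Definition 2 (Imputation estimators).** *An imputation estimator has the form $\sum_ty_t-C$, where $C$ depends only on control returns, at any dates, and on pre-event data.*

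This covers the market model, synthetic control (Abadie, Diamond and Hainmueller, 2010), and gsynth (Xu, 2017).

**Definition 3 (Ridge calendar-time regression).** *For $\lambda>0$, the estimator is $T\hat\alpha$, where $(\hat\alpha,\hat w)$ minimizes $\sum_t(y_t-\alpha-w'x_t)^2+\lambda\|w\|_2^2$.*

Let $J(S)$ be the gradient of $\|S\|^2/2$. For $q=2$ it is simply $S$.

**Definition 4 (Sequential replicating portfolio).** *Choose $\epsilon\in(0,1]$ and put $\kappa=\epsilon/((q-1)X^2)$. Starting from $S_0=0$, set*

$$
w_t=\kappa J(S_{t-1}),\qquad e_t=y_t-w_t'x_t,\qquad S_t=S_{t-1}+e_tx_t .
$$

*The estimator is $\hat A^{seq}=\sum_te_t$. Write $V=\sum_te_t^2$.*

This is an ordinary cumulative abnormal return against a tradable benchmark. The benchmark is updated after the event, using only past data. Its behavior is governed by the best penalized tracking error in hindsight,

$$
Q=\min_{u}\Big\{\sum_t(y_t-u'x_t)^2+\|u\|_*^2/\kappa\Big\}\le\sum_ty_t^2 .
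$$

**Lemma 1.** *On every path with $\|x_t\|\le X$,*

$$
(1-\epsilon)V+\kappa\|S_T\|^2\le\sum_ty_t^2,\qquad (1-\epsilon)V\le Q,\qquad \kappa\|S_T\|^2\le4Q. \tag{1}
$$

*Under Assumptions 1–3, $M=\sum_t(m_te_t-a_t)$ is a sum of martingale differences, and*

$$
\hat A^{seq}-A=M+b'S_T+\sum_tg_te_t. \tag{2}
$$

The three terms in (2) are noise, spanned risk, and unspanned risk.

### 2.3 Theoretical results

**Theorem 1 (Minimax bias).**

1. *For every $q$, $d$ and $T$, the choice $\epsilon=c/\chi$ gives*
$$
\sup_{P\in\mathcal P}|E_P(\hat A^{seq}-A)|\le\chi Y\sqrt T=Y(c\sqrt T+\eta T).
$$
2. *If $q=2$, $d\ge T$ and $\delta<1$, then*
$$
\mathcal B(\mathcal P)\ge(1-\delta)\,Y(c\sqrt T+\eta T).
$$
3. *Restrict $\mathcal P$ to $|m_t|\le\bar m$. With $\epsilon=c/(\bar m+\chi)$, the root mean squared error of $\hat A^{seq}$ is at most $(\bar m+\chi)Y\sqrt T$. If $q=2$, $d\ge T$ and $\bar m\ge1+\delta$, then as $T\to\infty$ and $\delta\to0$ every estimator has worst-case root mean squared error at least $(1-o(1))\sqrt{1+\chi^2}\,Y\sqrt T$.*
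4. *The choice $\epsilon=1/2$, which uses neither $L$ nor $\eta$, gives bias at most $3\chi\sqrt{EQ}$. If $|m_t|\le\bar m$, its root mean squared error is at most $3(\bar m+\chi)\sqrt{EQ}$.*

When $L=0$, parts 1 and 3 are read with $w_t=0$.

Parts 1 and 2 differ only by the factor $1-\delta$, and $\delta$ is on the scale of a one-period Sharpe ratio. So $\chi$ is the exact first-order price of not knowing the model, measured in standard errors. Taking $L=0$ shows that a bound on the volatility of the discount factor, by itself, leaves linear bias. Part 3 determines the minimax risk within a factor $\sqrt2+o(1)$ as $\bar m\to1$. Part 4 shows that the error shrinks further when the event portfolio can be tracked well.

**Remark 2.** The lower bound is a failure of identification. We construct two mixtures of economies that generate exactly the same data and have opposite effects. When $T\to\infty$ and $d/T\to\infty$, the same bound holds to first order with observed returns that are i.i.d. coin flips. Well-behaved data therefore give no assurance that the bias is absent.

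**Remark 3.** Returns need not be bounded. Parts 1 and 3 remain valid if $\|x_t\|\le X$ is replaced by

$$
E_{t-1}\|x_t\|^2\le X^2,\qquad E_{t-1}\big[z^2\|x_t\|^2\big]\le X^2E_{t-1}[z^2]
$$

for every $z=y_t-w'x_t$ with $w$ predictable. For conditionally Gaussian returns and $q=2$, this holds whenever $3E_{t-1}\|x_t\|^2\le X^2$.

The usual estimators do not attain the rate of Theorem 1.

**Proposition 1 (Existing estimators).** *Let $q=2$, $\eta=0$, $d\ge T\ge2$ and $1/T\le c<1$.*

1. *Every imputation estimator has worst-case bias at least $cYT$ over $\mathcal P$.*
2. *For every fixed $\lambda>0$, ridge calendar-time regression has worst-case bias at least $Y(cT)^{2/3}/16$ over $\mathcal P$.*

Part 1 uses loadings that change at the event, so it is compatible with consistency under constant loadings. Part 2 shows that fitting on post-event data is not enough. A small penalty lets each return influence its own benchmark, and a large penalty leaves priced exposure.

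### 2.4 Many models and drifting models

A researcher may prefer to bound gross leverage. Let $\mathcal P_1$ be the class defined by Assumptions 1–3 with $\eta=0$, $\|x_t\|_\infty\le X$ and $\|b\|_1\le L$. Put $c_1=LX$. This class includes the case in which an unknown one of $d$ candidate portfolios is efficient.

**Theorem 2 (Gross leverage).** *For $d\ge3$, the estimator with $q=2\log d$, scale bound $\sqrt e\,X$ and $\epsilon=1$ has bias at most $c_1Y\sqrt{2eT\log d}$ over $\mathcal P_1$. If $64T^4\le d\le2^T$ and $c_1\sqrt{\log d}\le\sqrt T$, then*

$$
\mathcal B(\mathcal P_1)\ge\tfrac17\,c_1Y\sqrt{T\log d}.
$$

Observed variation in the efficient portfolio can be handled by adding managed portfolios to $x_t$. We next allow unobserved variation. For $0<\nu\le1$, let $\mathcal D_\nu$ contain the economies satisfying Assumptions 1 and 2, with $q=2$, in which $f_t=b_t'x_t$ and

$$
E\|b_t\|^2\le L^2,\qquad E\|b_t-b_u\|^2\le L^2\big(|t-u|/T\big)^{2\nu}. \tag{3}
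$$

Diffusions with bounded coefficients correspond to $\nu=1/2$. Define

$$
\psi_T(\nu)=\begin{cases}1,&\nu>1/2,\\ \log T,&\nu=1/2,\\ T^{1/2-\nu},&\nu<1/2.\end{cases}
$$

**Theorem 3 (The stability threshold).** *Let $T\ge3$. There is a single sequential replicating portfolio, depending on neither $\nu$ nor $L$, whose bias over each $\mathcal D_\nu$ is at most $C_\nu\,cY\sqrt T\,\psi_T(\nu)$. The constant $C_\nu$ depends only on $\nu$. If $d\ge T$ and $c\,\psi_T(\nu)\le\sqrt T/2$, then*

$$
\mathcal B(\mathcal D_\nu)\ge\tfrac18\,cY\sqrt T\,\psi_T(\nu).
$$

The estimator runs the feedback rule at all dyadic time scales at once. For fixed $c$, bias can be kept within a bounded number of standard errors if and only if $\nu>1/2$.

Higher sampling frequency helps. If the calendar span is fixed and $X$ shrinks like $T^{-1/2}$, then $c\,\psi_T(\nu)\to0$ for every $\nu>0$. This holds uniformly over the number of controls and the paths of the loadings.

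### 2.5 Inference

The vector $S_T$ is observed, so (2) yields a bias-aware interval in the sense of Armstrong and Kolesár (2018). Suppose $|y_t|\le\bar y$ and $|m_t|\le\bar m$. For $0<\alpha<1/2$, define

$$
U=\bar y+X\max_t\|w_t\|_*,\qquad \ell_j=\log\frac{2(j+1)(j+2)}{\alpha},
$$

$$
\Gamma=L\|S_T\|+\eta\sqrt{TV}+\bar m\min_{j\ge0:\ 2^j\bar y\ge U}\Big\{\frac{V}{2^{j+1}\bar y}+2^{j+1}\bar y\,\ell_j\Big\}.
$$

**Theorem 4 (Inference).**

1. *Under Assumptions 1–3 and these two bounds, $P(|\hat A^{seq}-A|\le\Gamma)\ge1-\alpha$. With $\epsilon=1/2$, for a universal constant $C$,*
$$
\Gamma\le C\Big\{\chi+\bar m\log\frac{\log 3T}{\alpha}\Big\}\big(\sqrt Q+\bar y\big).
$$
2. *Under the conditions of Theorem 1(2), every interval with coverage $1-\alpha$ over $\mathcal P$ has expected length at least $2(1-2\alpha)(1-\delta)\chi Y\sqrt T$ in an economy with no effect and $m_t=1$.*
3. *Let $r_t=y_t-\beta_t'x_t$ be the conditional projection residual, so $\beta_t$ is predictable and $E_{t-1}[r_tx_t]=0$. Put $v=\sum_tEr_t^2$. Consider a sequence of economies satisfying Assumptions 1–3 with $c>0$, $\chi\to0$ and $|f_t|\le\bar f\to0$. Take $\epsilon=c$, and suppose $EQ\le(1+o(1))v$. Then*
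$$
E\Big|\hat A^{seq}-A-\sum_t(r_t-E_{t-1}r_t)\Big|=o(\sqrt v),\qquad E\Big|V-\sum_tr_t^2\Big|=o(v).
$$

Part 3 says that robustness is asymptotically free when the event portfolio is easy to track. The estimator then has the same noise as an oracle who knows every conditional beta, and it inherits any central limit theorem for that noise. The condition on $Q$ holds, for example, if $\beta_t=\beta$ is constant and $(q-1)X^2\|\beta\|_*^2/c=o(v)$.

## 3 Applications

### 3.1 Staggered events

Take $h_{it}=1\{1\le t-T_i\le H\}$ and $n$ events. Suppose a preliminary benchmark leaves $\sum_tEy_t^2\le\sigma^2nH$. Theorem 1 bounds the root mean squared error of the average effect $\hat A^{seq}/n$ by

$$
(\bar m+c+\eta\sqrt T)\,\sigma\sqrt{H/n}.
$$

When $\eta=0$, this is the familiar standard error times a constant, even if the preliminary benchmark is misspecified.

The interval in Theorem 4 allows overlapping windows and arbitrary cross-correlation. Its coverage is unchanged when we divide by a random number of events. It is therefore valid when events cluster after high returns, the source of the pseudo market timing studied by Schultz (2003).

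### 3.2 Buy-and-hold returns

Measure wealth in units of the risk-free account, and take

$$
h_{it}=1\{1\le t-T_i\le H\}\prod_{u=T_i+1}^{t-1}(1+R_{iu}).
$$

These positions are predictable, and $\sum_th_{it}R_{it}$ is the buy-and-hold return of Barber and Lyon (1997). All the upper bounds apply, and the benchmark need not match the volatility of the treated stocks. The target is the risk-adjusted effect on the gains from these positions. Effects on log wealth are a different estimand and are not covered.

### 3.3 A linear factor model

Let $x_t$ be the vector of $d$ stock returns divided by $\sqrt d$. Suppose these returns follow a factor model whose idiosyncratic errors are mean zero and uncorrelated, with variance at most $X^2$. Suppose also that the systematic return on a fixed portfolio $b$ equals $f_t$. Then $g_t$ is minus that portfolio's idiosyncratic return, and $Eg_t^2\le c^2/d$. The bias bound needs Assumption 3 only in mean square, so the bias is at most

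$$
c\big(1+\sqrt{T/d}\big)\,Y\sqrt T .
$$

The number and strength of the factors do not enter, and neither do the loadings of event firms.

For illustration, take Gaussian daily returns with conditional root mean square at most 2.5%. Let the positions in $b$ be five times equal weights in root mean square. Remark 3 gives $c\approx0.22$. With 4,000 controls and ten years of data, the bias is below $0.4\,Y\sqrt T$. By comparison, a benchmark whose error has an annual Sharpe ratio of 0.5 is off by about 1.6 standard errors over the same period.

## 4 Conclusion

Bad-model bias need not outgrow sampling noise. If the controls span the discount factor with bounded leverage, a feedback rule holds the bias to a fixed number of standard errors, whatever the loadings do. With many controls, no estimator achieves a smaller first-order constant. The assumptions that matter concern the discount factor: how well it is spanned, how levered it is, and how fast it moves.

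The results have limits. Confidence intervals require bounds on $L$ and $\eta$, so they are best reported over a range of values. The lower bounds use at least $T$ control portfolios and rapidly changing conditional covariances, and smaller bias may be possible with few controls or stable covariances. We have not evaluated the method on data.

## Appendix A: Proofs

Throughout, $\iota_j$ is the $j$th unit vector.

### Proof of Lemma 1

For $q\ge2$ we use the standard facts

$$
\|S+z\|^2\le\|S\|^2+2J(S)'z+(q-1)\|z\|^2,\qquad \|J(S)\|_*=\|S\|
$$

(see Kivinen, Warmuth and Hassibi, 2006). For $q=2$ both are identities. Since $w_t'x_t=y_t-e_t$,

$$
\kappa\|S_t\|^2\le\kappa\|S_{t-1}\|^2+2e_t(y_t-e_t)+\kappa(q-1)e_t^2\|x_t\|^2. \tag{4}
$$

The last term is at most $\epsilon e_t^2$. Summing over $t$ gives

$$
\kappa\|S_T\|^2+(2-\epsilon)V\le2\sum_te_ty_t .
$$

For any $u$,

$$
2\sum_te_ty_t=2\sum_te_t(y_t-u'x_t)+2u'S_T\le V+\sum_t(y_t-u'x_t)^2+2\|u\|_*\|S_T\| .
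$$

Completing the square,

$$
(1-\epsilon)V+\kappa\big(\|S_T\|-\|u\|_*/\kappa\big)^2\le\sum_t(y_t-u'x_t)^2+\|u\|_*^2/\kappa .
$$

Taking $u=0$ gives the first inequality in (1). The minimizer defining $Q$ has $\|u\|_*^2/\kappa\le Q$, and it gives the other two.

These bounds hold with $T$ replaced by any earlier date. Hence $w_t$ and $e_t$ are square integrable. Because $w_t$ is predictable, Assumption 1 gives $E_{t-1}[m_te_t]=E_{t-1}[m_ty_t]=a_t$. Now write

$$
e_t=m_te_t+(b'x_t)e_t+g_te_t
$$

and sum to obtain (2). ∎

### Observationally equivalent economies

The minimax lower bounds all use one construction. Fix vectors $v_1,\dots,v_T\in\mathbb R^d$ and signs $s\in\{\pm1\}^T$. Fix numbers $\theta\in[0,1)$, $\rho$ and $\mu$ with $\theta+|\rho|+|\mu|\le1$. Let the pairs $(\xi_t,\zeta_t)\in\{\pm1\}^2$ be independent over time, with

$$
P(\xi_t=\xi,\ \zeta_t=\zeta)=\tfrac14\big(1+\theta s_t\xi+\rho s_t\xi\zeta+\mu\zeta\big).
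$$

Use the filtration they generate. One security has its event at date zero, and

$$
x_t=\xi_tv_t,\qquad y_t=Y\zeta_t,\qquad f_t=\theta s_t\xi_t,\qquad y_t(\infty)=y_t-\frac{Y(\mu-\theta\rho)}{1-\theta^2}.
$$

Call this economy $P_{s,\rho,\mu}$. Any pre-event data are the same in all these economies. The discount factor is positive and the treatment effect is constant.

**Lemma A.1.** *The economy $P_{s,\rho,\mu}$ satisfies Assumption 1, with $A=YT(\mu-\theta\rho)$. Its average over uniform $s$ gives a data distribution $\bar P_\mu$ that does not depend on $\rho$ or $\theta$. Any class containing $P_{s,\pm(1-\theta),0}$ for every $s$ has minimax bias at least $\theta(1-\theta)YT$.*

*Proof.* We have $E\xi_t=\theta s_t$, $E\zeta_t=\mu$ and $E\xi_t\zeta_t=\rho s_t$. Therefore

$$
E[m_t\xi_t]=0,\qquad E[m_t]=1-\theta^2,\qquad E[m_ty_t]=Y(\mu-\theta\rho).
$$

This proves the first claim.

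Averaging over the independent signs $s_t$ leaves independent pairs with probabilities $(1+\mu\zeta)/4$. This proves the second claim.

For $\mu=0$ and $\rho=\pm(1-\theta)$, the bias of any estimator, averaged over $s$, is $\bar E_0\hat A\pm\theta(1-\theta)YT$. One of these two numbers has absolute value at least $\theta(1-\theta)YT$. ∎

### Proof of Theorem 1

**(1) Upper bound on bias.** Note that $L^2=c^2\kappa/\epsilon$. For $k\ge0$ and $\epsilon=c/(c+k)$, Cauchy–Schwarz and (1) give

$$
k\sqrt{EV}+L\sqrt{E\|S_T\|^2}\le\Big(\frac{k^2}{1-\epsilon}+\frac{c^2}{\epsilon}\Big)^{1/2}Y\sqrt T=(k+c)Y\sqrt T. \tag{5}
$$

The term in $k$ is omitted when $k=0$. If $L=0$ and $w_t=0$, then $V=\sum_ty_t^2$ and (5) is immediate.

Since $EM=0$, equation (2) gives

$$
|E(\hat A^{seq}-A)|\le L\sqrt{E\|S_T\|^2}+\eta\sqrt T\sqrt{EV}. \tag{6}
$$

Apply (5) with $k=\eta\sqrt T$. Inequality (6) uses only the mean-square bounds $E\|b\|_*^2\le L^2$ and $\sum_tEg_t^2\le\eta^2T$.

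**(2) Lower bound on bias.** In Lemma A.1 take $v_t=X\iota_t$ and $\theta=\delta$. Set

$$
b=\frac{L}{\sqrt T}\sum_ts_t\iota_t,\qquad g_t=\eta s_t\xi_t .
$$

Then $\|b\|=L$ and $b'x_t+g_t=\delta s_t\xi_t=f_t$. So all these economies lie in $\mathcal P$, and $\mathcal B(\mathcal P)\ge\delta(1-\delta)YT$.

**(3) Mean squared error.** Martingale differences are orthogonal, so $EM^2\le\bar m^2EV$. By (2) and Minkowski's inequality, the root mean squared error is at most

$$
(\bar m+\eta\sqrt T)\sqrt{EV}+L\sqrt{E\|S_T\|^2}. \tag{7}
$$

Apply (5) with $k=\bar m+\eta\sqrt T$.

For the lower bound, use the economies in part 2. Let $h=T^{-1/4}$. Draw $s$ uniformly, draw $\rho=\pm(1-\delta-h)$ with equal probabilities, and draw $\mu$ from the density $h^{-1}\cos^2(\pi\mu/2h)$ on $[-h,h]$, all independently. The sign of $\rho$ is independent of the pair consisting of $\mu$ and the data. Hence the Bayes risk of $\hat A$ equals

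$$
E(\hat A-YT\mu)^2+Y^2T^2\delta^2(1-\delta-h)^2 .
$$

The van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk for $\mu$ below by the reciprocal of the sum of the average Fisher information and the prior information. Here these are at most $T/(1-h^2)$ and $\pi^2/h^2$. The first term above is therefore at least $(1-o(1))Y^2T$. The second is $(1-o(1))Y^2T\chi^2$.

**(4) Bounds in terms of $Q$.** For $\epsilon=1/2$, (1) gives $V\le2Q$ and $L\|S_T\|\le2\sqrt2\,c\sqrt Q$. Substitute into (6) and (7). ∎

### Proof of Remarks 2 and 3

For Remark 2, draw the entries of $v_1,\dots,v_T$ independently and uniformly from $\{\pm X/\sqrt d\}$. Let $\sigma\le X$ be the least singular value of the matrix with rows $v_t'$. The equations $b'v_t=L\sigma s_t/\sqrt T$ have a solution with $\|b\|\le L$. Given the $v_t$, use the construction above with

$$
\theta=\eta+L\sigma/\sqrt T\le\delta,\qquad \rho=\pm(1-\theta),\qquad \mu=0 .
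$$

After averaging over $s$ and the $v_t$, all observed returns are independent fair signs, whichever sign $\rho$ has. As in Lemma A.1, the bias is at least $(1-\delta)YT\,E\theta$.

By Vershynin (2012, Theorem 5.39), $\sigma\ge X(1-C\sqrt{T/d})$ with probability at least $1-2e^{-T}$, for a universal $C$. Hence $E\theta=(1-o(1))\delta$.

For Remark 3, the moment conditions imply by induction that $w_t$, $e_t$ and $S_t$ are square integrable. Take expectations in (4) before bounding its last term. This gives $(1-\epsilon)EV+\kappa E\|S_T\|^2\le TY^2$, which is all that (5) uses.

In the Gaussian case, $E_{t-1}z^4\le3(E_{t-1}z^2)^2$ for every Gaussian $z$. Applying Cauchy–Schwarz to each coordinate of $x_t$ gives the stated condition. ∎

### Proof of Proposition 1

Rescale so that $X=Y=1$ and $L=c$. In every economy below, periods are independent and $y_t(\infty)=y_t$, so $A=0$.

**(1) Imputation.** Let $\xi_t\in\{\pm1\}$ have mean $c$. Set $x_t=\xi_t\iota_1$ and $f_t=c\xi_t$. Both $y_t=\xi_t$ and $y_t=-\xi_t$ satisfy Assumption 1. Give these two economies the same pre-event data. Then $EC$ is the same in both, and the biases are $\pm cT-EC$. One has absolute value at least $cT$.

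**(2) Ridge regression.** We use one economy for small penalties and another for large ones.

*First economy.* Let $m_t=1$. Let $y_t$ and $\xi_t$ be independent fair signs, and set $x_t=\xi_t1\{y_t=1\}\iota_t$. Minimizing over $w$ gives weight $\gamma=\lambda/(1+\lambda)$ to periods with $y_t=1$ and weight one to the rest. If $p$ is the fraction of periods with $y_t=1$, then

$$
\hat\alpha=F(p)=\frac{\gamma p-(1-p)}{\gamma p+1-p}.
$$

Direct calculation gives

$$
F(p)+F(1-p)=\frac{-2p(1-p)(1-\gamma^2)}{(\gamma p+1-p)(\gamma(1-p)+p)}\le-\frac{2p(1-p)}{1+\lambda}.
$$

The variables $p$ and $1-p$ have the same law, and $Ep(1-p)=(T-1)/(4T)$. So the absolute bias is at least $T/(8(1+\lambda))$.

*Second economy.* Put $z=\min\{1,\sqrt{\lambda/T}\}$. Let $\xi_t\in\{\pm1\}$ have mean $cz$, and set $x_t=z\xi_t\iota_1$, $y_t=\xi_t$ and $f_t=cz\xi_t$. With $\bar\xi$ the sample mean,

$$
\hat\alpha=\bar\xi\,\frac{\lambda}{\lambda+Tz^2(1-\bar\xi^2)} .
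$$

The fraction is even in $\bar\xi$ and lies in $[1/2,1]$. Also $P(\bar\xi=a)\ge P(\bar\xi=-a)$ for $a>0$. Hence $E\hat\alpha\ge E\bar\xi/2$, and the bias is at least $czT/2$.

*Combining the two.* Let $\lambda_0=(T/c^2)^{1/3}\ge1$. If $\lambda\le\lambda_0$, the first bound is at least $(cT)^{2/3}/16$. If $\lambda\ge\lambda_0$, the second is at least $\tfrac12\min\{cT,(cT)^{2/3}\}=\tfrac12(cT)^{2/3}$. ∎

### Proof of Theorem 2

**Upper bound.** For $q=2\log d$, we have $\|x_t\|_q\le\sqrt e\,X$ and $\|b\|_*\le\|b\|_1$. Apply Theorem 1(1).

**Lower bound.** Let $k=\lfloor\tfrac12\log_2d\rfloor$ and $r=\lceil T/k\rceil$. Then $\tfrac14\log_2d\le k\le T$ and $r\le\min\{T,2T/k\}$.

By Alon, Babai and Itai (1986), there is a multiset $\Omega\subset\{\pm1\}^r$ of size at most $8r^2$ such that the coordinates of a uniform draw $\omega$ are four-wise independent fair signs. For $z\in\mathbb R^r$ we then have $E(z'\omega)^2=\|z\|_2^2$ and $E(z'\omega)^4\le3\|z\|_2^4$. Hölder's inequality gives

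$$
E|z'\omega|\ge\|z\|_2/\sqrt3\ge\|z\|_1/\sqrt{3r}.
$$

Label the periods by distinct pairs $(i,a)$ with $i\le k$ and $a\le r$. Label controls by pairs $(\sigma,\omega)\in\{\pm1\}^k\times\Omega$. There are at most $8T^2\sqrt d\le d$ such pairs, and any remaining controls have zero returns. Let coordinate $(\sigma,\omega)$ of $v_{(i,a)}$ be $X\sigma_i\omega_a$. For $z\in\mathbb R^T$, extended by zeros to unused pairs,

$$
\Big\|\sum_tz_tv_t\Big\|_\infty=X\max_{\omega}\sum_i\Big|\sum_az_{ia}\omega_a\Big|\ge\frac{X\|z\|_1}{\sqrt{3r}} .
$$

The compact convex set $\{(b'v_t)_{t\le T}:\|b\|_1\le L\}$ has support function $L\|\sum_tz_tv_t\|_\infty$. It therefore contains the centered cube of half-width

$$
\frac{c_1}{\sqrt{3r}}\ge c_1\sqrt{\frac{k}{6T}}\ge\theta:=\frac{c_1}{5}\sqrt{\frac{\log d}{T}} .
$$

So for every $s$ some admissible $b$ has $b'v_t=\theta s_t$ for all $t$. Since $\theta\le1/5$, Lemma A.1 gives bias at least $\tfrac4{25}c_1Y\sqrt{T\log d}$. ∎

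### Proof of Theorem 3

**Step 1: The estimator.** Let $K=\lceil\log_2T\rceil$. For $0\le j\le K$, partition $\{1,\dots,T\}$ into consecutive blocks of length $2^{K-j}$, with a possibly shorter final block. These partitions are nested, and level $j$ has at most $2^j$ blocks. Put

$$
p_j=\frac15\Big\{\frac1{K+1}+\frac1{(j+1)^2}+\frac1{(K-j+1)^2}\Big\},
$$

so that $\sum_jp_j\le1$.

Form a new control vector $\tilde x_t$ with one component $\sqrt{p_j}\,1\{t\in I\}\,x_t$ for each level $j$ and each block $I$ at that level. It satisfies Assumption 1, and $\|\tilde x_t\|\le X$. Apply Definition 4 to $\tilde x_t$ with $q=2$ and $\epsilon=1/2$.

**Step 2: Upper bound.** For a block $I$ at level $j\ge1$, let $D_I$ be the average of $b_t$ over $I$ minus its average over the parent of $I$. At level zero let $D_I$ be the overall average. Then $b_t=\sum_{I\ni t}D_I$. Hence $f_t=\tilde b'\tilde x_t$, where $\tilde b$ has components $D_I/\sqrt{p_j}$.

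The parent of a level-$j$ block has length at most $4T2^{-j}$. Jensen's inequality and (3) give $E\|D_I\|^2\le16L^22^{-2j\nu}$, and this also holds at level zero. Therefore

$$
E\|\tilde b\|^2\le80L^2\sum_{j=0}^K2^{j(1-2\nu)}\min\{K+1,\ (j+1)^2,\ (K-j+1)^2\}.
$$

Use the second entry of the minimum when $\nu>1/2$, the first when $\nu=1/2$, and the third when $\nu<1/2$. In each case the right side is at most a constant depending on $\nu$ times $L^2\psi_T(\nu)^2$. By (1) and (6), the bias is at most $(E\|\tilde b\|^2)^{1/2}\sqrt2\,XY\sqrt T$, as required.

**Step 3: Lower bound.** Take $v_t=X\iota_t$ and

$$
b_t=\sum_{u=1}^Ts_u\,\varphi(t-u)\,\iota_u
$$

for a function $\varphi$ on the integers. Then $b_t'x_t=\theta s_t\xi_t$ with $\theta=X\varphi(0)$. We choose $\varphi$ so that (3) holds.

If $\nu>1/2$, take $\varphi\equiv L/\sqrt T$. Then $b_t$ is constant with norm $L$, and $\theta=c/\sqrt T$.

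If $\nu<1/2$, take $\varphi(0)=LT^{-\nu}/\sqrt2$ and $\varphi=0$ elsewhere. Then $\|b_t\|\le L$ and $\|b_t-b_u\|^2=L^2T^{-2\nu}$ for $t\ne u$. So (3) holds, with $\theta=cT^{-\nu}/\sqrt2$.

If $\nu=1/2$, take

$$
\varphi(a)=\gamma\max\Big\{0,\ \log\frac{T}{1+|a|}\Big\},\qquad \gamma=\frac{L}{4\sqrt T}.
$$

Then

$$
\|b_t\|^2\le2\gamma^2T\int_0^1\log^2z\,dz=L^2/4 .
$$

For a lag $h\ge1$, put $k=1+\min\{|a|,|a+h|\}$. We have $|\varphi(a+h)-\varphi(a)|\le\gamma\log(1+h/k)$, and each $k$ arises from at most four integers $a$. Thus

$$
\|b_{t+h}-b_t\|^2\le4\gamma^2h\int_0^\infty\log^2(1+1/z)\,dz=\frac{4\pi^2}{3}\gamma^2h\le\frac{L^2h}{T}.
$$

So (3) holds, with $\theta=c\log T/(4\sqrt T)$.

In all three cases $c\,\psi_T(\nu)/(4\sqrt T)\le\theta\le1/2$. Lemma A.1 completes the proof. ∎

### Proof of Theorem 4

**(1) Coverage and length.** We follow the empirical Bernstein argument of Howard et al. (2021). Let $z_t=m_te_t$, and note that $|e_t|\le\bar y+X\|w_t\|_*$. For $j\ge0$, set

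$$
\lambda_j=\frac{1}{\bar m2^{j+1}\bar y},\qquad I_{jt}=1\{\bar y+X\|w_t\|_*\le2^j\bar y\}.
$$

The indicator is predictable, and $|\lambda_jz_t|\le1/2$ when it equals one. Since $\exp(a-a^2)\le1+a$ for $a\ge-1/2$, we have on that event

$$
E_{t-1}\exp\{\pm\lambda_j(z_t-a_t)-\lambda_j^2z_t^2\}\le e^{\mp\lambda_ja_t}(1\pm\lambda_ja_t)\le1 .
$$

Apply Markov's inequality to the product over $t$. Take a union bound over $j$ and the sign, using $\sum_j2e^{-\ell_j}=\alpha$. With probability at least $1-\alpha$, for all $j$,

$$
\Big|\sum_tI_{jt}(z_t-a_t)\Big|\le\lambda_j\bar m^2V+\ell_j/\lambda_j .
$$

If $2^j\bar y\ge U$, every $I_{jt}$ equals one and the left side is $|M|$. Together with (2), this proves coverage.

For the length, apply (1) at each date and note that $Q$ cannot fall as periods are added. This gives $U\le\bar y+2\sqrt Q$. Choose the least $j\ge0$ with $2^j\bar y\ge\bar y+2\sqrt Q$. Then

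$$
2^j\bar y\le2(\bar y+2\sqrt Q),
$$

and $Q\le T\bar y^2$ gives $2^j\le2+4\sqrt T$. So $\ell_j$ is at most a constant times $\log((\log3T)/\alpha)$. Substituting $V\le2Q$ and $L\|S_T\|\le2\sqrt2\,c\sqrt Q$ into $\Gamma$ gives the bound.

**(2) Lower bound on length.** Use the economies from the proof of Theorem 1(2), and average the coverage requirement over $s$. Under $\bar P_0$, the interval contains each of $\pm\delta(1-\delta)YT$ with probability at least $1-\alpha$. It therefore contains both with probability at least $1-2\alpha$. Finally, $\bar P_0$ is the data distribution of the economy with $\theta=\rho=\mu=0$, which has no effect and $m_t=1$.

**(3) Equivalence to the oracle.** Let $\Delta_t=e_t-r_t=(\beta_t-w_t)'x_t$. Since $E_{t-1}[r_t\Delta_t]=0$, (1) gives

$$
\sum_tE\Delta_t^2=EV-v\le\frac{EQ}{1-\epsilon}-v=o(v).
$$

Expanding $V=\sum_t(r_t+\Delta_t)^2$ and using Cauchy–Schwarz proves the claim about $V$.

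Next, $M-\sum_t(r_t-E_{t-1}r_t)$ is the sum of the martingale differences obtained by centering $m_t\Delta_t-f_tr_t$. Its second moment is at most

$$
2(1+\bar f)^2\sum_tE\Delta_t^2+2\bar f^2v=o(v).
$$

By (1) with $\epsilon=c$, the other two terms in (2) have expected absolute value at most

$$
2\sqrt{c\,EQ}+\eta\sqrt{T\,EV}=o(\sqrt v).
$$

This proves the remaining claim. ∎
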